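\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{/\!/}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Uniformly rational $\T$-varieties of complexity two}
\author{Claude}
\date{Autonomous unpublished manuscript}

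\begin{abstract}
We give a criterion for the equivariant rationality of a smooth variety with a torus action at any point whose local quotient is a rational surface. When this surface is smooth, the criterion is the vanishing of a single logarithmic bigenus. We then prove that every smooth rational variety of dimension at least four with a torus action of complexity two is uniformly rational, whether or not the criterion holds. In dimension three we reach the same conclusion under a hypothesis on the quotient, and deduce that all Koras--Russell threefolds are uniformly rational.
\end{abstract}

\maketitle

\section*{Introduction}

A complex variety is \emph{uniformly rational} if it is covered by Zariski open subsets of an affine space, a notion due to Gromov \cite{Gr}. For a variety with an action of a torus $\T$, Petitjean \cite{Pe} introduced the stronger requirement that the charts be stable open subsets of $\T$-modules. His main theorem concerns hyperbolic $\Gm$-actions with a unique fixed point. It reduces the existence of an equivariant chart at that point to a birational comparison of the Altmann--Hausen presentation with that of an action on the affine space. With it he proved the uniform rationality of the Koras--Russell threefolds of the first kind and of some of the second kind. He also found smooth rational $\Gm$-threefolds with no equivariant chart, and left open whether these are uniformly rational.

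Liendo and Petitjean \cite{LP2} later showed that a smooth rational affine $\T$-variety is uniformly rational if its algebraic quotient has dimension at most one. They recorded as open the case of \emph{complexity} two, in which a general orbit has codimension two. Without any action, Banecki \cite{Ba2} has obtained uniform rationality after multiplication by the affine plane.

This article treats two-dimensional quotients, for tori of any dimension and at arbitrary points. Theorem \ref{criterion} decides when an equivariant chart exists. Instead of an equivalence of presentations, it asks for one invariant function with rational level curves. Where the quotient is smooth, it asks only that one linear system be empty. Thus the numerical obstruction of \cite[Section 4]{Pe}, suitably refined, becomes necessary and sufficient.

Our main result, Theorem \ref{main}, constructs non-equivariant charts. It implies that \emph{every smooth rational $\T$-variety of complexity two and dimension at least four is uniformly rational}. In particular $X\times\A^1$ is uniformly rational for every smooth rational $\Gm$-threefold $X$. It also implies that \emph{all Koras--Russell threefolds are uniformly rational}, as are the other examples left open in \cite{Pe}. We do not settle all $\Gm$-threefolds: two types of points, described in Remark \ref{open}, remain undecided.

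The first section sets up local quotients and their essential curves. The equivariant criterion is proved in the second section and the main theorem in the third. The last section applies both to threefolds.

\section{Preliminaries}

\subsection{Germs}

We work over $\C$. Germs are taken at closed points, for the Zariski topology, and we write $\OO_Y$ and $\m_Y$ for the local ring of a germ $Y$ and its maximal ideal. We use three elementary facts without further mention. A birational \'etale morphism is an open immersion. A rational function which lies in $\hat\OO_Y$ lies in $\OO_Y$. A morphism of germs which is congruent modulo $\m_Y^2$ to an \'etale one is \'etale.

\begin{defn}
A \emph{coordinate system} of a smooth germ is a regular system of parameters which generates the function field. A variety is \emph{plain} at a point if its germ has a coordinate system, that is, if the point has a neighborhood isomorphic to an open subset of $\A^n$. A $\T$-variety is \emph{$\T$-linearly rational} at a point \cite{Pe} if the point has a stable neighborhood equivariantly isomorphic to an open subset of a $\T$-module.
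\end{defn}

Both properties define stable open subsets. They therefore hold at $x$ as soon as they hold at some point of $\overline{\T x}$. The blow-up of a uniformly rational variety along a smooth subvariety is uniformly rational (\cite{Gr}, \cite[Proposition 2.6]{BB}), and smooth rational surfaces are uniformly rational.

For a reduced curve germ $(H,y)$, let $\bar H$ be the projective model of $H$ which has this germ at $y$ and is smooth elsewhere. We say that a morphism of germs $\psi:H\to Z$ \emph{embeds} $H$ if $\OO_Z\to\OO_H$ is surjective.

\begin{lem}\label{embed}
1) Let $\psi:(H,y)\to(Z,0)$ be unramified, with $Z$ affine. If no point of $\bar H\setminus\{y\}$ is sent to $0$, then $\psi$ embeds $H$.

2) Let $\pi:Y\to Z$ be an \'etale morphism of germs which embeds a curve $H\subset Y$ with ideal $I_H$. Then $H=\pi^{-1}(\pi(H))$, and $\OO_Z\to\OO_Y/I_H^N$ is surjective for all $N$.
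\end{lem}

\begin{proof}
1) The extension of $\psi$ to $\bar H$, with values in a projective closure of $Z$, is finite over a neighborhood of $0$. Its fiber over $0$ is the reduced point $y$, so Nakayama's lemma applies.

2) Let $J$ be the ideal of $\pi(H)$. The local ring $\OO_Y/J\OO_Y$ is \'etale over $\OO_Z/J\simeq\OO_H$ and retracts onto it, so $J\OO_Y=I_H$. Hence $\OO_Y=\OO_Z+J\OO_Y$, and we iterate this equality.
\end{proof}

\subsection{The local quotient}

Let $X$ be a smooth variety of dimension $n$ with an effective $\T$-action, and let $x\in X$. By Sumihiro's theorem \cite{Su}, $x$ has a stable affine neighborhood $U$. After inverting a semi-invariant, $\T x$ is closed in $U$. The germ $(Y,y)$ of $U\q\T$ at the image of $x$ is the \emph{local quotient} of $X$ at $x$. It does not depend on $U$, since $\OO_Y=\OO_{X,x}\cap\C(X)^\T$.

Choose semi-invariants $z_1,\dots,z_n$ such that $z_1,\dots,z_r$ generate the ideal of $\T x$ near $x$ and $z_{r+1},\dots,z_n$ identify $\T x$ with $\Gm^{n-r}$. We call such a system \emph{adapted}. It gives an equivariant map to $V=\A^r\times\Gm^{n-r}$ which is \'etale at $x$ and sends $\T x$ isomorphically onto a closed orbit. By Luna's fundamental lemma \cite{Lu} (compare \cite{LP1}), the induced map $e:(Y,y)\to(Y_0,0)$ to $Y_0=V\q\T$ is \'etale, and after shrinking
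\[
U=Y\times_{Y_0}V.
\]
Here $Y_0=\mathrm{Spec}\,\C[P]$, where $P$ is the monoid of invariant monomials on $V$. The group $M$ generated by $P$ is a direct summand of the group of Laurent monomials in $z$. So by multiplying the $z_j$ by units of $\OO_Y$, we can multiply the elements of a basis of $M$ by arbitrary units of $\OO_Y$. Multiplying the $z_j$ by units will be called \emph{rescaling}.

If $Y$ is a point or a rational curve, we can rescale so that $e$ is birational. Then $X$ is $\T$-linearly rational at $x$, in agreement with \cite{LP2}. From now on $Y$ is a rational surface.

\subsection{Boundary and essential curves}

Write $Y_0=\A^2/\mu$, where the cyclic group $\mu$ acts diagonally on coordinates $p_1,p_2$ and freely off the origin. Let $B_i^0$ be the image of $\{p_i=0\}$, and put
\[
t_1=p_2^{|\mu|},\qquad s_1=p_1/p_2^{q_1},\qquad t_2=p_1^{|\mu|},\qquad s_2=p_2/p_1^{q_2},
\]
with $q_i\geq1$ minimal such that $s_i$ is invariant. Then $(t_i,s_i)$ is a basis of $M$, we have $s_it_i\in\C[P]\subset\C+t_i\C[s_i,t_i]$, and $t_i$ is a coordinate on $B_i^0$. The translations $(t_i,s_i)\mapsto(t_i,s_i+\lambda)$ define a $\Ga$-action $\alpha^i$ on $Y_0$, which fixes $B^0_{3-i}=\{t_i=0\}$ pointwise.

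The \emph{boundary} of $e$ is $B=B_1\cup B_2$, where $B_i=e^{-1}(B_i^0)$. It consists of two smooth curves, and a function on $B$ is a pair of functions which agree at $y$. Two \'etale maps to $Y_0$ with the same $B_1,B_2$ differ by a rescaling.

\begin{defn}
An irreducible curve of $Y$ through $y$ is \emph{essential} unless exactly one prime divisor of $U$ dominates it, and does so with multiplicity one.
\end{defn}

All the divisors in question pass through $x$, so this does not depend on $U$. The fibers of $V$ over the open torus of $Y_0$ are integral, so only $B_1$ and $B_2$ can be essential. The divisors which dominate $B_1$ are the $\{z_j=0\}$, $j\le r$, such that $z_j$ occurs in $t_2$ but not in $t_1$. The multiplicity is the exponent of $z_j$ in $s_1$. The same holds for $B_2$, with the indices exchanged.

We call $Y$ \emph{toric} if it is isomorphic to a germ of a normal toric surface. This is a condition in the Zariski topology. It holds whenever $Y$ is smooth.

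\begin{lem}\label{position}
Suppose that $Y$ is toric.

1) We can identify $Y$ with the germ of $Y_0$ in such a way that $t_i$ is a uniformizer of $B_i$ and $s_i$ is regular on $B_i$. If $B_i$ is a torus-invariant curve of $Y$, then $B_i=B_i^0$.

2) If $B_1$ is not essential, we can change the adapted system and the identification so that $B_1=B_1^0$. This does not change $B_2$, nor the equality $B_2=B_2^0$ if it holds. The same is true with the indices exchanged.
\end{lem}

\begin{proof}
1) After a translation if $Y$ is smooth, $Y$ is the germ at the origin of a cyclic quotient of $\A^2$. The map $e$ lifts formally to the universal covers of the punctured germs. This identifies the two cyclic groups, and gives formal semi-invariant coordinates on $\A^2$ which cut out the preimages of $B_1$ and $B_2$. Take their linear parts as $p_1,p_2$. A semi-invariant series with linear part $p_1$ has the form $p_1\cdot(\text{unit})+p_2^{q_1}\cdot(\text{series in }t_1)$, and the assertions follow.

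2) Formally $B_1$ is given by $s_1=\sigma(t_1)$. Let $B_1'$ be given by $s_1=\sigma'(t_1)$, where $\sigma'$ is a long truncation of the series $\sigma$. Put $s=e^*s_1$ and $t=e^*t_1$, which are monomials in $z$. On $B_1'$ the function $t$ is a uniformizer and $s$ vanishes to high order. So $s+t^N\varphi$ vanishes on $B_1'$, with $\varphi\in\OO_Y$ and $N$ as large as we wish.

Let $z_j$ be the only variable lying over $B_1$. It has exponent $1$ in $s$, and every other non-invertible variable of $s$ occurs in $t$. Hence $z_j'=z_j+\varphi t^Nz_j/s$ is a semi-invariant congruent to $z_j$ modulo $\m_{X,x}^2$. Replacing $z_j$ by $z_j'$ keeps $t$ and changes $s$ into $s+t^N\varphi$, so the new boundary is $B_1'\cup B_2$. Finally apply the automorphism $s_1\mapsto s_1-\sigma'(t_1)$ of $Y_0$.
\end{proof}

\section{Geometric and numerical criteria for $\T$-linear rationality}

If $Y$ is smooth, we can realize it as a germ of a smooth projective surface $Z$ on which the essential curves are smooth and have no common point other than $y$. We denote their sum by $\Delta$.

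\begin{thm}\label{criterion}
Let $X$ be a smooth $\T$-variety, and let $x$ be a point whose local quotient $Y$ is a rational surface. The following are equivalent:

1) $X$ is $\T$-linearly rational at $x$.

2) $Y$ is isomorphic to a germ of a toric surface in which the essential curves are invariant.

3) $\C(Y)=\C(u,v)$, where $u\in\m_Y$ vanishes on the essential curves.

\noindent If $Y$ is smooth, they are also equivalent to:

4) $|2(K_Z+\Delta)|=\emptyset$.
\end{thm}

For $\Gm$-threefolds, 1) is equivalent to $\Gm$-rationality in the sense of \cite{Pe}, because $\Gm$-actions on $\A^3$ are linearizable \cite{KKMR}. Condition 4) is the one under which Kumar--Murthy \cite{KM} and Iitaka contract $\Delta$ birationally (see \cite[Section 1]{CC}). Here we need a birational map which is moreover an isomorphism at $y$. It will come from the elementary transformations used for toric models in \cite{GHK}.

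Call a chain of complete curves on a smooth surface \emph{toric} if it has a Zariski neighborhood isomorphic to a neighborhood of an invariant chain on a smooth toric surface.

\begin{lem}\label{chain}
Every chain contained in a fiber of a $\PP^1$-fibration of a smooth projective rational surface is toric.
\end{lem}

\begin{proof}
This is clear on a Hirzebruch surface, and for the exceptional curve of a blow-up. We argue by induction on the number of blow-ups. Since fibers are trees with normal crossings, it suffices to start from a negative semidefinite toric chain $\Delta_1+\dots+\Delta_m$, to blow up one of its points $o$, and to prove that the following chains are toric:

a) the total transform, if $o$ is a node or lies on an end component;

b) the strict transform, if $o$ is not a node.

Let $\nu_0,\dots,\nu_{m+1}$ be the consecutive primitive vectors of the fan, where $\nu_i$ corresponds to $\Delta_i$. The number $\det(\nu_0,\nu_{i+1})$ is the determinant of the opposite of the intersection matrix of $\Delta_1,\dots,\Delta_i$. So the angle from $\nu_0$ to $\nu_{m+1}$ is at most $\pi$. We may suppose that $o$ is not fixed by the torus.

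In case a), say $o\in\Delta_1$. The character with values $-1$ on $\nu_0$ and $0$ on $\nu_1$ is positive on the other vectors, so it is a Demazure root. The corresponding $\Ga$-action moves $o$ to the fixed point of the cone $(\nu_0,\nu_1)$, and the blow-up becomes toric.

In case b), say $o\in\Delta_i$. Choose a basis $a,b$ of characters with orders $0,1$ along $\Delta_i$, and translate so that $a(o)=1$. No other $\nu_j$ is proportional to $\nu_i$. So $a$ vanishes along the part of the chain on one side of $\Delta_i$, and $a^{-1}$ along the part on the other side. At every point of the chain other than $o$, one of $a-1$ and $(a-1)/a$ is therefore a unit, and this unit is constant along the $\Delta_j$, $j\neq i$. At the point of the strict transform above $o$, the functions $a-1$ and $b/(a-1)$ are local parameters. Hence $(a,b/(a-1))$ is a birational map, \'etale along the strict transform, to the toric surface whose fan is sheared on one side of $\nu_i$.
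\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
1)$\Rightarrow$2). In a $\T$-module, the eigen-coordinates give an adapted system up to a monomial change. For this system $e$ is an isomorphism.

2)$\Rightarrow$1). By Lemma \ref{position} we may assume that $Y=Y_0$ and $B_i=B_i^0$ for $i=1,2$. After rescaling, $e$ is the identity, and $U\to V$ is an open immersion.

2)$\Rightarrow$3). Take for $u$ a primitive monomial in the interior of $P$.

3)$\Rightarrow$2). Resolve $y$ minimally, with exceptional chain $E$ (empty if $Y$ is smooth). Complete the surface and resolve the base points of $u$, none of which lies over $y$. Then $E$ and the essential curves form a chain in the fiber $u=0$ of a $\PP^1$-fibration. If the chain is empty, 2) is clear. Otherwise it is toric by Lemma \ref{chain}, and we contract $E$.

3)$\Rightarrow$4). Blowing up a point other than $y$, and replacing $\Delta$ by its strict transform, does not change $h^0(2(K_Z+\Delta))$. So we may assume that $u$ is a morphism. Its general fiber is nef and has degree $-2$ on $K_Z+\Delta$.

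4)$\Rightarrow$3). We consider all triples $(Z,\Delta,y)$ in which $\Delta$ consists of at most two smooth curves through $y$, meeting transversally and only there. We use induction, first on the number of components and then on the Picard number. The case $\Delta=0$ is clear. The components $\Delta_i$ are rational, since $|K_Z+\Delta_i|=\emptyset$.

If $\Delta_i^2\geq-1$, blow up general points of $\Delta_i$ until $\Delta_i^2=-1$, and contract it. If there is a $(-1)$-curve $C\not\subset\Delta$ with $C\cdot\Delta\leq1$, contract it. Both operations preserve 4), and a function $u$ for the new triple works for the old one. So suppose that neither is possible.

Then $\Delta$ contracts to a cyclic quotient singularity by a morphism $\rho:Z\to Z'$, and
\[
K_Z+\Delta=\rho^*K_{Z'}+\textstyle\sum a_i\Delta_i,\qquad 0<a_i\leq1 .
\]
Suppose that $K_{Z'}$ is nef. Since $K_Z$ is not nef, some $a_i$ is smaller than $1$. In particular $K_{Z'}\not\sim0$, so $|-K_{Z'}|$ and $|-K_Z-\Delta|$ are empty. Riemann--Roch gives
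\[
h^0(2K_Z+\Delta)\geq(K_Z+\Delta)^2+2=K_{Z'}^2+2-a_1-a_2>0,
\]
where $a_2=a_1$ if $\Delta$ is irreducible. This contradicts 4).

Hence $Z'$ has an extremal contraction. Suppose that it is birational, and let $C\subset Z$ be the strict transform of the contracted curve. Then $C^2<0$ and $K_Z\cdot C\le\rho^*K_{Z'}\cdot C<0$, so $C$ is a $(-1)$-curve. Since $C+\Delta$ contracts to log terminal, hence rational, singularities, we have $C\cdot\Delta\leq1$, which was excluded. If the contraction is onto a curve, $\Delta$ lies in a fiber of a $\PP^1$-fibration and 3) holds. If it is onto a point, $Z$ has Picard number at most $3$. Then $Z$ is toric and the negative curves $\Delta_i$ are invariant, so 3) holds again.
\end{proof}

\section{Uniform rationality}

\begin{thm}\label{main}
Let $X$ be a smooth $\T$-variety of dimension $n$, and let $x$ be a point whose local quotient $Y$ is a rational surface. Then $X$ is plain at $x$ in each of the following cases:

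1) $n\geq4$.

2) $n=3$, the germ $Y$ is toric, and at most one essential curve is irrational.
\end{thm}

\begin{cor}\label{complexity}
Let $X$ be a smooth rational $\T$-variety which has complexity two, or is affine with $\dim X\q\T=2$. If $\dim X\neq3$, then $X$ is uniformly rational. If $\dim X=3$, then $X\times\A^1$ is uniformly rational.
\end{cor}

\begin{proof}
In the affine case it suffices to consider closed orbits. The relevant local quotients are then unirational of dimension at most two, hence rational. For the last assertion, let $\T\times\Gm$ act on $X\times\A^1$.
\end{proof}

The proof of the theorem has two parts. We first use the torus directions to put $X$ in a normal form which involves the curves $B_1$ and $B_2$, but no longer the surface $Y$. The model for this is the exchange of coordinates in \cite{Ka,MP}. We then remove the two curves in turn, by combining a refinement of Gromov's blow-up argument with an approximation technique of Banecki \cite{Ba1}.

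\subsection{Reduction to a fixed point}

We may take $X=Y\times_{Y_0}V$. Suppose that two variables $z_i,z_j$ lie over $B_1$, the exponent of $z_i$ in $t_2$ being at least that of $z_j$. Replace $z_j$ by $z_iz_j$. The elements of $P$ are still regular monomials in the new variables, and $X$ is open in the blow-up of the new fiber product along a smooth center. So it suffices to treat the new variety. By Euclid's algorithm, we may assume that only $z_1$ lies over $B_1$, and likewise that only $z_2$ lies over $B_2$.

A variable which occurs in no element of $M$ can be translated, so we may count it among the invertible ones. Divide $z_1$ and $z_2$ by a high power of the product of the invertible variables. Then $V\to Y_0$ extends to $\A^n$, and is the quotient map of $\A^n$ by the subtorus of $\Gm^n$ on which $M$ is trivial. In $Y\times_{Y_0}\A^n$, the orbit closure of $x$ under this subtorus contains $(y,0)$. So it suffices to treat this point. These reductions keep $Y$ and $B$, and create no new essential curve.

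We say that a monomial has \emph{support} $J$ if its exponents are positive on $J$ and zero elsewhere. We are reduced to the following situation:
\[
t_1\text{ has support }\{2,3,\dots,n\},\qquad t_2\text{ has support }\{1,3,\dots,n\}.
\]
We must find a coordinate system of the local ring $S=S(Y,B)$ of $Y\times_{Y_0}\A^n$ at $(y,0)$. This ring is a localization of $\OO_Y[z]$, with regular parameters $z$. Put $K=\Frac S$, $k=n-2$ and $l=\min(k,2)$, and let $I\subset\OO_Y$ be the ideal of $B$. Then $I\subset z_1\cdots z_nS$.

Choose monomials $w_1,\dots,w_k$ which complete a basis of $M$ to a basis of all Laurent monomials, with $z_1$ absent from $w_2,\dots,w_k$. Then $K=\C(Y)(w_1,\dots,w_k)$. After multiplying by powers of $t_1$ and $t_2$, we have
\begin{equation}\label{supports}
w_1\text{ has support }\{1,\dots,n\},\qquad w_2,\dots,w_k\text{ have support }\{2,\dots,n\}.
\end{equation}
Fix generators $\chi$ of $P$. Fix an integer $d\geq1$ so large that the monomials $W_i=(t_1t_2)^dw_i$, $i\leq l$, satisfy $W_i\in\chi\m_S$ and $W_iW_j\in W_{j'}\m_S$ for all indices. Let $A$ be the local ring of $Y\times\A^l$, with coordinates $v=(v_1,\dots,v_l)$ on $\A^l$, and embed $A$ in $S$ by $v_i\mapsto W_i$. Then, for all large $N$,
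\begin{equation}\label{units}
e^*\chi+I^NA+(v)A\subset e^*\chi\cdot S^*,\qquad v_i+I^NA+(v)^2A\subset W_i\,S^*.
\end{equation}

\subsection{A normal form}

The next lemma is needed only for threefolds.

\begin{lem}\label{straight}
In case 2) of Theorem \ref{main}, we may assume that $Y=Y_0$ and $B_2=B_2^0$.
\end{lem}

\begin{proof}
Number the curves so that $B_2$ is rational or not essential. By Lemma \ref{position}, only the rational case needs a proof, and we may use the identification $Y=Y_0$ given there.

Let $G=\Ga$ or $\Gm$ act on $Y_0$ fixing the origin, and let $\varphi:Y\to G$ be a germ of morphism. The map $\pi(p)=\varphi(p)\cdot p$ is \'etale. We claim that
\[
S(Y,B)\simeq S(Y,\pi(B))\quad\text{if $\pi$ embeds $B$.}
\]
By Lemma \ref{embed}, $B=\pi^{-1}(\pi(B))$. A divisor is principal if its pull-back by $\pi$ is. So after rescaling $e=e'\circ\pi$, where $e'$ is \'etale with boundary $\pi(B)$. Choose $\varphi':Y\to G$ with $\varphi'\circ\pi\equiv\varphi$ modulo $I^N$, and identify the germ of $G$ at the identity with that of $\A^1$. The composite $\Psi$ of
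\[
(p,g)\mapsto(p,\varphi(p)g),\qquad(p,g)\mapsto(g\cdot p,g),\qquad(p,g)\mapsto(p,\varphi'(p)^{-1}g)
\]
is an automorphism of the germ $Y\times\A^1$. On $Y\times0$ it is congruent to $(\pi,0)$ modulo $I^N$. By \eqref{units}, $\Psi^*$ sends $e'^*\chi$ and $W_1$ to $e^*\chi$ and $W_1$, up to units of $S$. It therefore maps $S(Y,\pi(B))$ into $S$, and its parameters $z_j$ to unit multiples of those of $S$. This map is \'etale and birational, which proves the claim.

We apply the claim twice. First let $\Gm$ act with weight $1$ on $t_2$ and some weight $-c<0$ on $t_1$. Choose $\varphi$ on $B_2$ so that $\varphi t_2$ generates $\C(B_2)$. If $t_2$ vanishes identically on $B_1$, take $\varphi$ constant on $B_1$. Otherwise give $\varphi$ poles of high order at the zeros of the invariant $t_1t_2^c$ on $\bar B_1\setminus\{y\}$. By Lemma \ref{embed}, $\pi$ embeds $B$. Thus we may assume that $t_2$ generates $\C(B_2)$, while $s_2$ is still regular on $B_2$.

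Next use $\alpha^2$, with $\varphi=-s_2$ on $B_2$. On $B_1$ choose $\varphi$ as before, using now the invariant $t_2$. Again $\pi$ embeds $B$, and $\pi(B_2)=B_2^0$.
\end{proof}

Thus for $n=3$ we assume from now on that $Y=Y_0$, that $B_2=B_2^0$, and that the conclusion of Lemma \ref{position} 1) holds. After rescaling we also have $e^*t_1=t_1$.

For any $n$, we regard $t_i$ as a uniformizer of $B_i$ through $e$. For $\xi\in\OO_{B_i}$, let $\hat\xi\in\C[[t]]$ be its expansion in this uniformizer. We write $f_1,\dots,f_l$ for the coordinates of the second factor of $Y_0\times\A^l$.

\begin{lem}\label{cylinder}
There is a finite set $\Sigma\subset\bar B\setminus\{y\}$, containing the zeros of $t_i$ on $\bar B_i\setminus\{y\}$, with the following property. Let $\eta_i\in\m_{B_i}$, $i\leq l$, have a pole at every point of $\Sigma\cap\bar B_i$, and let $N\geq2$. Then there is an isomorphism of germs $\Psi:Y\times\A^l\to Y_0\times\A^l$ such that
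\[
\Psi|_{Y\times0}\equiv\big(e,\hat\eta_1(t_1),\dots,\hat\eta_l(t_l)\big)\pmod{I^N\hat\OO_Y}.
\]
If $n=3$, this holds after a rescaling of $e$ which keeps $t_1$.
\end{lem}

\begin{proof}
The map $(t_i,\eta_i)$ embeds $B_i$ in the plane. Let $c_i(t,f)$ be the equation of the image, so that $\partial c_i/\partial f\neq0$ at the origin. The function equal to $\eta_i$ on $B_i$ and to $0$ on the other curve solves $c_i(t_i,f)=0$ modulo $I$. By Hensel's lemma it lifts to $\tilde\eta_i\in\OO_Y$ with $\tilde\eta_i\equiv\hat\eta_i(t_i)$ modulo $I^N$.

Suppose first that $n=3$. On $B_1$ we can write $s_1=\Phi(t_1,\eta_1)$ with $\Phi\in\OO_{\A^2,0}$. Put
\[
\Psi(p,v)=\big(\alpha^1_{-\Phi(t_1,f)}(p),\,f\big),\qquad f=\tilde\eta_1(p)+v.
\]
This is an isomorphism, because $t_1$ is $\alpha^1$-invariant. On $Y\times0$ its first component is \'etale, keeps $t_1$, and sends $B_i$ into $B_i^0$. So it is a rescaling of $e$, as required.

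Suppose now that $n\geq4$.

\emph{Step 1: an \'etale map which embeds a large curve.} Write $\C(Y)=\C(u_1,u_2)$. Choose a curve germ $H\supset B$ outside which $u=(u_1,u_2)$ is regular and \'etale. Let $\alpha$ be the conjugate of $\alpha^1$ by a general element of $\alpha^2$, and let $\theta,\sigma\in\C[P]$ be the corresponding transforms of $t_1,s_1t_1$. Then $\alpha$ fixes $0$ and $\theta$, and $\alpha_\lambda^*\sigma=\sigma+\lambda\theta$. Moreover $e^*\theta$ vanishes identically on no component of $H$. Let $\Sigma'$ be the set of its zeros on $\bar H\setminus\{y\}$. We include $\Sigma'\cap\bar B$ in $\Sigma$.

The function $\tilde\eta_1+\tilde\eta_2$ has poles on $\Sigma'\cap\bar B$. Add $(t_1t_2)^Ng$ to $\tilde\eta_1$, where $g\in\OO_Y$ has poles of high order at the remaining points of $\Sigma'$. Then $\tilde\eta_1+\tilde\eta_2$ has poles on all of $\Sigma'$. For a large integer $D$, put
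\[
\varphi=(\tilde\eta_1+\tilde\eta_2)^D,\qquad\pi(p)=\alpha_{\varphi(p)}(e(p)).
\]
The map $\pi$ is \'etale, $\pi^*\theta=e^*\theta$, and $\pi^*\sigma$ has poles on $\Sigma'$. By Lemma \ref{embed}, $\pi$ embeds $H$.

Regard $\OO_{Y_0}$ as a subring of $\OO_Y$ through $\pi$. Since $Y_0$ is $\mathbb{Q}$-factorial, some $h\in\OO_{Y_0}$ has zero set $\pi(H)$. Its zero set in $Y$ is $H$, and $\OO_{Y_0}$ is $h$-adically dense in $\OO_Y$.

\emph{Step 2: an isomorphism of cylinders.} For a large integer $L$, define $\Pi:Y\times\A^2\to Y_0$ by
\[
\Pi(p,v)=\alpha_{\varphi(p)}\big((1+h^Lv_1,\,1+h^Lv_2)\cdot e(p)\big),
\]
where the dot is the action of the open torus of $Y_0$. For general $p$, the map $v\mapsto\Pi(p,v)$ is birational. So $\Frac A$ is generated by $u$ and $\Pi^*\C(Y_0)$.

Differentiating in the two torus directions gives derivations $\delta_1,\delta_2:\OO_{Y_0}\to\OO_Y$, independent of $L$, such that $\Pi^*G\equiv G+h^L\sum v_j\delta_jG$ modulo $h^{2L}A$. They extend to $\OO_Y$ because $\pi$ is \'etale, and they form a basis of the tangent sheaf outside $B$. Hence $J=(\delta_ju_i)$ lies in $\mathrm{GL}_2(\OO_Y[1/h])$. Choose $c$ such that $h^cu$ and $h^cJ^{-1}$ are regular. Write $O(h^j)$ for an element of $h^jA$. For $G\in h^{-c}\OO_{Y_0}$ we have
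\[
\Pi^*G=G+h^L\textstyle\sum v_j\delta_jG+O(h^{2L-c-2}),\qquad\delta_jG=O(h^{-c-1}).
\]
By density, there are a vector $u_0$ and a matrix $\Lambda$, with entries in $h^{-c}\OO_{Y_0}$, which are congruent to $u$ and $J^{-1}$ modulo $h^{2L}\OO_Y$. Then $\det\Lambda\neq0$ and
\begin{gather*}
\Pi^*u_0-u=h^L\big(Jv+O(h^{L-c-2})\big),\\
\Pi^*\Lambda=J^{-1}+O(h^{L-c-1}),\qquad\Pi^*h=h\big(1+O(h^{L-1})\big).
\end{gather*}
Since $J=O(h^{-c-1})$, it follows that
\[
f:=\Pi^*(h^{-L}\Lambda)\cdot(\Pi^*u_0-u)=v+O(h^{L-2c-2}).
\]
So $(\Pi,f):Y\times\A^2\to Y_0\times\A^2$ is regular, and congruent to $\pi\times\mathrm{id}$ modulo $\m_A^2$. It is birational, since $u$ is recovered from $f$ over $\Pi^*\C(Y_0)$. It is therefore an isomorphism of germs.

\emph{Step 3: adjustment.} By density again, we can add elements of $\Pi^*\m_{Y_0}$ to $f_1,f_2$ so that $f_i\equiv\tilde\eta_i$ modulo $h^N$ on $Y\times0$. Compose with the automorphism $(p,f)\mapsto(\alpha_{-(f_1+f_2)^D}(p),f)$ of $Y_0\times\A^2$. As $h\in I$, the result is the required $\Psi$.
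\end{proof}

\begin{defn}
A function $\xi\in\OO_{B_i}$ is \emph{$N$-fine} if it vanishes to order at least $N$ at $y$, and both $\xi$ and $t_i^N\xi$ have a pole at every point of $\Sigma\cap\bar B_i$.
\end{defn}

Such functions exist for all $N\geq1$. If $\xi$ is $N$-fine and $0\leq j\leq N$, then $(t_i,t_i^j\xi)$ embeds $B_i$ in the plane. So $\xi=t_i^Ng(t_i,t_i^j\xi)$ for some $g\in\OO_{\A^2,0}$, and the image has the local equation
\begin{equation}\label{equation}
c_{\xi,j}(t,F):=F-t^{N+j}g(t,F)\ \in\ \big(F-t^j\hat\xi(t)\big)\cdot\C[[t,F]]^*.
\end{equation}

\begin{prop}\label{normal}
There is a choice of $w_1,\dots,w_k$, satisfying \eqref{supports}, with the following property. For all $d$-fine functions $\xi_i$ on $B_i$, $i\leq l$, we can rescale $z$ by units of $S$ and find $f_1,\dots,f_l\in S$ such that
\[
K=\C(M,f_1,\dots,f_l,w_3,\dots,w_k),\qquad f_i-\hat\xi_i(t_i)\in w_i\hat S^*.
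\]
\end{prop}

\begin{proof}
Apply Lemma \ref{cylinder} to $\eta_1=\xi_1$ and, if $l=2$, to $\eta_2=t_2^d\xi_2$, with $N$ as in \eqref{units}. Let $c_i$ be the equation of the image of $(t_i,\eta_i)$. The functions $\Psi^*c_i(t_i,f_i)$ lie in $I^NA+(v)A$, and they are independent in $\m_A/\m_A^2$. After composing $\Psi$ with an element of $\mathrm{GL}_l(\OO_Y)$ acting on $v$, they lie in $v_i+I^NA+(v)^2A$.

By \eqref{units}, $\Psi^*\chi\in e^*\chi\cdot S^*$ and $\Psi^*c_i(t_i,f_i)\in W_iS^*$. Rescale $z$ so that the monomials of $M$ become the pull-backs by $\Psi$ of the characters of $Y_0$, keeping the $w_i$. Write $f_i$ for $\Psi^*f_i$. Since $K=\Frac(A)(w_3,\dots,w_k)$, we obtain the stated description of $K$, with $f_i-\hat\eta_i(t_i)\in W_i\hat S^*$. Finally replace $w_1,w_2,f_2$ by $W_1$, $t_1^dw_2$ and $f_2/t_2^d$.
\end{proof}

\subsection{Removing a curve}

We call a regular system of parameters $(t,a,b)$ of a smooth threefold germ \emph{$N$-good} if there is a coordinate system $(t,a_0,b_0)$ with $a_0\equiv a$ and $b_0\equiv b$ modulo $t^N$. Here $N\geq2$.

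\begin{lem}\label{blowup}
If $(t,a,b)$ is $N$-good in $R$, then $(t,a/b,b)$ is $N$-good in $R'=R[a/b]_{(t,a/b,b)}$.
\end{lem}

\begin{proof}
The curve $\Gamma=\{a=b=0\}$ has uniformizer $t$. At the other zeros of $t$ on $\bar\Gamma$, the functions $a_0$ and $b_0$ do not both vanish. Choose $\psi\in\C(a_0)$, regular at $0$, with poles of high order at the nonzero (possibly infinite) values taken there by $a_0$. Replace $b_0$ by $b_0+t^N\psi(a_0)$. By Lemma \ref{embed}, $(t,b_0)$ now embeds $\Gamma$.

On $\Gamma$, both $a_0$ and $b_0$ are divisible by $t^N$. So there are $g_1,g_2\in\C[t,b_0]_{(t,b_0)}$ such that $a_1=a_0-t^Ng_1$ and $b_1=b_0-t^Ng_2$ vanish on $\Gamma$. Then
\[
a_1-a,\ b_1-b\in t^NR\cap(a,b)=t^N(a,b)\subset t^NbR',
\]
whence $a_1/b_1\equiv a/b$ modulo $t^NR'$. Since $b_1\in\C(t,b_0)$, the functions $t,a_1/b_1,b_0$ generate the function field.
\end{proof}

\begin{lem}\label{remove}
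Let $t,v,w$ be part of a basis of the Laurent monomials in $z$. Suppose that $t$ has support $\{2,\dots,n\}$, that $w\in z_1\C[z]$, and that $\ord_{z_1}v$ and $\ord_{z_1}w$ are coprime. Then there are monomials $\zeta_1,\zeta_2\in\C[z]$, of orders $1$ and $0$ in $z_1$, such that $t,\zeta_1,\zeta_2$ generate the same group as $t,v,w$, and such that the following holds for all large $N$.

Let $S$ be any smooth germ with regular parameters $z$, let $\xi$ be $N$-fine, and let $f\in S$ satisfy $f-\hat\xi(t)\in w\hat S^*$. Then, after a rescaling which changes only the element $w$ of the basis,
\[
\C(t,v,f)=\C(t,\zeta_1',\zeta_2')\qquad\text{with }\zeta_i'\equiv\zeta_i\pmod{t^NS}.
\]
\end{lem}

\begin{proof}
Choose a basis $t,\zeta_1,\zeta_2$ with the stated orders, and write $t^jw=\zeta_1^a\zeta_2^b$. Then $a>0$. Dividing $\zeta_1$ by a power of $\zeta_2$ gives $b>0$. Multiplying both by a high power of $t$ makes them nonconstant elements of $\C[z]$, and gives $j\geq0$. Choose $v'=\zeta_1^{a'}\zeta_2^{b'}$ with $a',b'\geq0$ and $ab'-a'b=\pm1$.

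Let $N\geq\max(j,2)$, and put $F=t^jf$ and $c=c_{\xi,j}(t,F)$. By \eqref{equation} we can rescale $w$ so that $c=t^jw$. Then $w\in\C(t,f)$, so $\C(t,v,f)=\C(t,F,v')$. The system $(t,c,v')$ is $N$-good in $R=\C[t,F,v']_{(t,F,v')}$, and $S$ dominates $R$.

A matrix in $\mathrm{GL}_2(\Z)$ with nonnegative entries is either a permutation matrix or has one row at least as large as the other, entry by entry. Hence we can pass from $(c,v')$ to $(\zeta_1,\zeta_2)$ by repeatedly dividing one member of the pair by the other. All the functions met on the way are nonconstant monomials in $\zeta_1,\zeta_2$ with nonnegative exponents. So $S$ dominates all the corresponding local rings, and Lemma \ref{blowup} applies at each step.
\end{proof}

The last ingredient is a variant of the lemma on denominators in \cite[Section 2]{Ba1}.

\begin{lem}\label{perturb}
Let $S_0$ be the local ring of a smooth germ, and let $0\neq t\in\m_{S_0}$. Let $a=(a_1,\dots,a_n)\in S_0^n$ generate $\Frac S_0$ and be \'etale outside $t=0$. There is an $N$ with the following property. If $S_0\to S$ is an \'etale homomorphism of germs, and $\Frac S$ is generated by some $a'\equiv a$ modulo $t^NS$, then $S\simeq S_0$.
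\end{lem}

\begin{proof}
Write $S_0$ as a localization of $\C[b_1,\dots,b_m]$ with $b_i\in\m_{S_0}$, and write $b_i=P_i(a)/Q_i(a)$ in lowest terms. Outside $t=0$ the map $a$ is a local isomorphism, so $Q_i(a)$ does not vanish there. Hence all the $Q_i(a)$ divide some $t^c$. For $N\geq c+2$ we get $P_i(a')/Q_i(a')\equiv b_i$ modulo $t^2S$. So the isomorphism of fields $a\mapsto a'$ induces a local homomorphism $S_0\to S$ which is \'etale and birational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $S$ in the form of Proposition \ref{normal}, with functions $\xi_i$ to be chosen below. If $n=3$, let $S_1=\C[z]_{(z)}$. If $n\geq4$, let $S_1$ be the local ring at the origin of the hypersurface
\[
\{c_{\xi_2,0}(t_2,f_2)=w_2\}\subset\A^n\times\A^1,
\]
which has regular parameters $z$. After rescaling $w_2$ if $n\geq4$, we have an \'etale homomorphism $S_1\to S$. The ring $S_1$ does not depend on $\xi_1$.

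\emph{Removing $B_1$.} In the basis $t_1,s_1,w_1,\dots,w_k$, the variable $z_1$ occurs only in $s_1$ and $w_1$, so it does so with coprime exponents. Apply Lemma \ref{remove} to $(t_1,s_1,w_1)$ and $f_1$. The rescaling involved keeps $t_2$ and $w_2$, so we still have $S_1\to S$. Consider
\[
a=(t_1,\zeta_1,\zeta_2,f_2,w_3,\dots,w_k),
\]
where $f_2$ is omitted if $n=3$. This system generates $\Frac S_1$. It is \'etale outside $t_1=0$. Indeed, this holds with $w_2$ in place of $f_2$, since among the resulting basis of monomials only $\zeta_1$ involves $z_1$, with exponent one. Moreover $t_2$ is a monomial in $t_1^{\pm1},\zeta_1,\zeta_2^{\pm1}$, and $\partial c_{\xi_2,0}/\partial f_2$ is a unit. On the other hand
\[
K=\C(t_1,\zeta_1',\zeta_2',f_2,w_3,\dots,w_k).
\]
By Lemma \ref{perturb}, $S\simeq S_1$ as soon as $\xi_1$ is $N_1$-fine, where $N_1$ depends only on the monomials and on $\xi_2$. This proves the theorem for $n=3$.

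\emph{Removing $B_2$.} Let $n\geq4$. The group generated by $M,w_1,w_3,\dots,w_k$ has a basis $t_2,v,v_4,\dots,v_n$ in which the $v_i$ do not involve $z_2$. Multiplying them by powers of $t_2$, we may assume that they lie in $\C[z]$. We have $\Frac S_1=\C(t_2,v,f_2,v_4,\dots,v_n)$. Apply Lemma \ref{remove} in $S_1$ to $(t_2,v,w_2)$ and $f_2$, with the roles of $z_1$ and $z_2$ exchanged. Then apply Lemma \ref{perturb} to $\C[z]_{(z)}\to S_1$ and the resulting system $(t_2,\zeta_1,\zeta_2,v_4,\dots,v_n)$. This gives $S_1\simeq\C[z]_{(z)}$ as soon as $\xi_2$ is $N_2$-fine, where $N_2$ depends only on the monomials.

It remains to choose first $\xi_2$ and then $\xi_1$ sufficiently fine.
\end{proof}

\section{Examples of uniformly rational threefolds}

\subsection{Threefolds with a toric local quotient}

\begin{prop}\label{surfaces}
Let $X$ be a smooth $\Gm$-threefold whose local quotient at $x$ is a toric surface germ. If $X$ is not plain at $x$, then $x$ lies on two surfaces, each of which is fixed pointwise by a nontrivial subgroup of $\Gm$ and dominates a curve of positive genus.
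\end{prop}

\begin{proof}
By Theorem \ref{main}, both $B_1$ and $B_2$ are essential and irrational. If two variables lay over $B_1$, the primitive monomial $t_1$ would be the third variable, and $B_2$ would not be essential. So a single variable $z_j$ lies over $B_1$, with some multiplicity $m\geq2$. Its exponent in every element of $M$ is divisible by $m$. Multiplication of $z_j$ by an $m$-th root of unity therefore belongs to the acting torus, and it fixes $\{z_j=0\}$. The same holds for $B_2$.
\end{proof}

A \emph{Koras--Russell threefold} \cite{KR} is a smooth contractible affine threefold with a hyperbolic $\Gm$-action which has a unique fixed point, and whose algebraic quotient is isomorphic to that of the tangent representation at this point.

\begin{thm}\label{allKR}
Every Koras--Russell threefold is uniformly rational.
\end{thm}

\begin{proof}
It suffices to consider points with closed orbit. Their local quotients are germs of the toric surface $X\q\Gm$. By Smith theory, for every prime $p$ the smooth variety $X^{\mu_p}$ is $\Z/p$-acyclic. Its first Betti number is zero, so it dominates no curve of positive genus. We conclude by Proposition \ref{surfaces}.
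\end{proof}

\begin{example}
Theorem \ref{allKR} covers the threefold of \cite[Subsection 4.2]{Pe}, which is not $\Gm$-rational. The other explicit examples of \cite[Section 4]{Pe} are the hypersurfaces $\{h(xy,zy)/y+t^p=0\}$, with weights $(p,-p,p,1)$, where $\{h=0\}$ is a smooth plane curve of positive genus through the origin. Their quotient is $\A^2$, and $\{t=0\}$ is the only surface with nontrivial stabilizers. By Proposition \ref{surfaces}, they are uniformly rational.
\end{example}

\begin{rem}\label{open}
For a smooth rational $\Gm$-threefold, our results leave undecided two types of points: those whose local quotient is singular and not toric, and those with two irrational essential curves. We do not know whether the threefold is always plain there.
\end{rem}

\subsection{Koras--Russell threefolds of the second kind}

Let $d,a,b\geq2$ and $l\geq1$ be integers with $\gcd(a,db)=1$. Consider the hypersurfaces of $\A^4$
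\[
X=\{x+y(x^d+z^a)^l+t^b=0\},\qquad X'=\{x+y^{dl-1}(x^d+z^a)^l+t^b=0\}.
\]
The weights of $x,z,t$ are $ab,db,a$. The weight of $y$ is $-ab(dl-1)$ on $X$ and $-ab$ on $X'$. In \cite{Pe} the threefold $X$ is treated for $\min(d,l)\leq2$, by means of its cyclic cover $X'$. This range is optimal for $X'$, but not for $X$.

\begin{prop}
1) $X'$ is $\Gm$-linearly rational at the origin if and only if $\min(d,l)\leq2$.

2) $X$ is $\Gm$-linearly rational at every point, for all $d$ and $l$.
\end{prop}

\begin{proof}
1) The quotient is the plane with coordinates $u=y^d(x^d+z^a)$ and $v=xy$. The essential curves are $\{u=v^d\}$ and $\{v=-u^l\}$. Their closures in $\PP^1\times\PP^1$ are smooth, of bidegrees $(1,d)$ and $(l,1)$, and they meet transversally at $dl+1$ points. Let $Z$ be the blow-up of all these points except the origin. Since $(K_Z+\Delta)\cdot\Delta_i=-1$, we have $|2(K_Z+\Delta)|=\Delta+|2K_Z+\Delta|$. The divisor $2K_Z+\Delta$ is the pull-back of $\OO(l-3,d-3)$. Now apply Theorem \ref{criterion}.

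2) Put $F=(x^d+z^a)^l$ and $G=((-t^b)^d+z^a)^l$, and write $F=G+(x+t^b)R$ with $R$ a polynomial. On $X$ we have $x+t^b=-yF$, hence $G=F(1+yR)$. The semi-invariant $y'=y/(1+yR)$ therefore satisfies $x=-t^b-y'G$. So $(y',z,t)$ is an equivariant coordinate system at the origin. This also covers the $y$-axis. Where $F\neq0$, the functions $(x,z,t)$ give an equivariant chart. At the remaining points $zt\neq0$, so the stabilizer is trivial. There the local quotient is smooth and has no essential curve, and Theorem \ref{criterion} applies.
\end{proof}

\end{document}
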